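\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\tpoint}[1]{\subsubsection{#1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Lv}{\Lambda^{\vee}}
\newcommand{\av}{a^{\vee}}
\newcommand{\bv}{b^{\vee}}
\newcommand{\tav}{\widetilde{a}^{\vee}}
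\newcommand{\tbv}{\widetilde{b}^{\vee}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\h}{\widetilde{h}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\gf}{\mathsf{g}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A double sum proof of the Casselman-Shalika formula]{A Double Sum Proof of the Casselman-Shalika Formula for Metaplectic Kac-Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patnaik and Pusk\'as computed the unramified Whittaker function on an $n$-fold metaplectic cover of a Kac-Moody group over a non-archimedean local field. We give a short proof of their formula in the same generality. A one-variable integral relates the Iwahori components of the Whittaker function. The formula, with its correction factor, then follows by summing an array indexed by pairs of Weyl group elements in the two possible orders.
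\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected, symmetrizable Kac-Moody group with Weyl group $W$, over a local field whose residue field has $q$ elements. Let $\tG$ be an $n$-fold metaplectic cover of $G$, where $q\equiv 1 \bmod 2n$. The main theorem of Patnaik and Pusk\'as \cite[Theorem 6.3.2]{PP} says that the unramified Whittaker function $\W(\pi^{\lambda})$ of $\tG$, at a dominant coweight $\lambda$, is the $p$-adic specialization of
\begin{equation}\label{CS}
v^{\la\lambda,\rho\ra}\,\m\,\tD\sum_{w\in W}(-1)^{\ell(w)}\Big(\prod_{b\in R(w)}e^{-\tbv}\Big)\,w\star e^{\lambda}.
\end{equation}
Here $\star$ is the Chinta-Gunnells action, $\tD$ is a product over the positive metaplectic coroots, and the correction factor $\m$ is defined by
\begin{equation}\label{m:def}
\m\sum_{w\in W}\tD^{w}=\sum_{w\in W}v^{\ell(w)}.
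\end{equation}
This note gives a simpler proof, in two parts.
\begin{enumerate}[(i)]
\item We identify \eqref{CS} with a sum of Demazure-Lusztig operators applied to $e^{\lambda}$, by exchanging the order of summation in a sum over $W\times W$.
\item We identify the terms of the Demazure-Lusztig sum with the Iwahori components of $\W(\pi^{\lambda})$, by summing along the orbits of one root group.
\end{enumerate}
The argument and its sources are described in \S\ref{s:summary}, and \S\ref{s:notation} sets up notation.

\subsection{Outline of the proof}\label{s:summary}

\tpoint{The original argument}
The proof in \cite{PP} has five steps.
\begin{enumerate}[{PP}1.]
\item Intertwining operators express the Iwahori components of $\W(\pi^\lambda)$ as $T_we^{\lambda}$, for certain operators $T_w$.
\item Each $T_w$ is expanded over the subwords of a reduced word. Estimates in the width and the length of a subword show that $\sum_wT_w$ exists over $\C[[v]]$.
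\item This operator is proportional to an alternating sum over $W$, by arguments of \cite{BKP,Pat}.
\item The factor of proportionality is $\m$, by comparison with a second, spherical, family of operators.
\item Viswanath's theorem \cite{Vis}, that the coefficients of $\m$ are polynomials, allows one to set $v=q^{-1}$.
\end{enumerate}
Steps PP2 to PP5 are where an infinite Weyl group causes difficulty.

\tpoint{The double sum}
Write $S_{\sigma}e^{\lambda}$ for the term indexed by $\sigma\in W$ in the sum \eqref{CS}, and consider the array $S_{\sigma}T_we^{\lambda}$. A single relation between four neighbouring entries gives its row and column sums:
\[
\sum_{\sigma}S_{\sigma}T_we^{\lambda}=v^{\ell(w)}\sum_{\sigma}S_{\sigma}e^{\lambda},
\qquad
\sum_{w}S_{\sigma}T_we^{\lambda}=\frac{\tD^{\sigma}}{\tD}\sum_{w}T_we^{\lambda}.
\]
Sum the first identity over $w$ and the second over $\sigma$. The two series in \eqref{m:def} appear, and we get $\sum_wT_we^{\lambda}=\m\tD\sum_{\sigma}S_{\sigma}e^{\lambda}$. Convergence follows from the same relation by induction on $\ell(w)$. This replaces PP2 to PP5. The operator identity of PP2 to PP4 and Viswanath's theorem are not used, and both come out as consequences. We also prove PP1 directly, with no principal series or intertwining operators.

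\tpoint{What is assumed}
We take as given the objects in the statement of the theorem. These are the cover with its splittings, the Chinta-Gunnells action, and the sums defining $\W$, which are finite by a theorem of H\'ebert. In particular we do not give a new construction of $\tG$. Our proof applies to any central extension with the properties listed in \S\ref{cover}. Beyond this we quote only standard facts on Weyl groups (\S\ref{roots}), Lusztig's braid relations (\S\ref{DL}), and the usual decompositions of the linear group $G$ (\S\ref{linear}).

\tpoint{Earlier work}
The decomposition into Iwahori components is taken from \cite{BKP,Pat,PP1,PP}. The operators $T_w$ come from Brubaker-Bump-Licata \cite{BBL} when $n=1$ and from Chinta-Gunnells-Pusk\'as \cite{CGP} in general. Proposition \ref{recursion} is the statement PP1, which goes back to \cite[Corollary 5.4]{PP1}. The integral in our proof of it is the classical rank one integral of \cite{CS,KP}. Lemma \ref{support} is a version of an estimate of Lee and Zhang \cite[Lemma 2.15]{LZ}. For recent work on the Chinta-Gunnells averages themselves, see \cite{PW}.

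The identity between the two infinite symmetrizers is due to Cherednik in affine type \cite{CM}. For general Kac-Moody type it is proved in \cite{PP} and, allowing unequal parameters, by Bardy-Panse, Gaussent and Rousseau \cite{BGR}. These are the closest predecessors of \S\ref{s:comb}. The factor $\m$ is studied further in \cite{MPW}. For finite $W$, our double sum amounts to the familiar device of letting each of two symmetrizers absorb the other (cf.\ \cite[\S5.5]{Mac}). What we add is that this device can be used for infinite $W$, because of Lemma \ref{bounds}, and that it then produces $\m$ directly. The case $\sigma=1$ of that lemma bounds a length by twice a height. A group-theoretic bound of the same shape is used in \cite{BGKP}.

\subsection{Notation}\label{s:notation}

\tpoint{The local field}
Let $\K$ be a non-archimedean local field with integers $\cO$, uniformizer $\pi$ and residue cardinality $q\equiv1\bmod 2n$. Fix an embedding of the group $\bmu_n\subset\K^*$ of $n$-th roots of unity into $\C^*$. The $n$-th Hilbert symbol $(\cdot,\cdot)$ satisfies $(\pi,\pi)=(-1,t)=1$ for $t\in\K^*$, and $r\mapsto(r,\pi)$ is a character of $\cO^*/(1+\pi\cO)$ of order $n$. Let $\psi$ be a character of $\K$ that is trivial on $\cO$ but not on $\pi^{-1}\cO$. Give $\cO$ volume $1$, and define the Gauss sums
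\[
\g_k=q\int_{\cO^*}(r,\pi)^{-k}\,\psi(\pi^{-1}r)\,dr\qquad(k\in\Z).
\]

\tpoint{Parameters}\label{param}
Let $\cC$ be the commutative $\C[v,v^{-1}]$-algebra with generators $\gf_k$ $(k\in\Z/n\Z)$ and relations $\gf_0=-1$ and $\gf_k\gf_{-k}=v^{-1}$ for $k\neq0$. The \emph{$p$-adic specialization} is the homomorphism $\cC\to\C$ with $v\mapsto q^{-1}$ and $\gf_k\mapsto\g_k$.

Grade $\cC$ by $\deg v=2$ and $\deg\gf_k=-1$ for $k\ne0$. The $\C$-subalgebra $\cC_+$ generated by $v$ and the $v\gf_k$ is graded in non-negative degrees. Let $\widehat{\cC}_+$ be the direct product of its homogeneous components. It is a ring containing $\cC_+$ and $\C[[v]]$.

\section{Root Systems and Rings of Series}

\subsection{Roots}

\tpoint{The Weyl group}\label{roots}
Fix a simply connected root datum with symmetrizable generalized Cartan matrix, coweight lattice $\Lv$, simple roots $\Pi$ and Weyl group $W$. The letter $a$ denotes a simple root, and $b$ a real root, with coroot $\bv$ and reflection $s_b$. The weight $\rho$ satisfies $\la\av,\rho\ra=1$ for $a\in\Pi$, and we put $\hgt(b)=\la\bv,\rho\ra$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple coroots, and we set $R(w)=\{b>0\mid w^{-1}b<0\}$. The following facts are standard.
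\begin{enumerate}[{W}1.]
\item If $b>0$, then $\ell(s_bw)<\ell(w)$ if and only if $w^{-1}b<0$.
\item We have $\ell(\sigma s_a)>\ell(\sigma)$ if and only if $\sigma a>0$. In that case $R(\sigma s_a)=R(\sigma)\sqcup\{\sigma a\}$.
\item If $\lambda$ is dominant, then $\sigma\lambda\le\lambda$ for all $\sigma\in W$.
\item If $b>0$, then $\ell(s_b)<2\hgt(b)$.
\end{enumerate}
To see W4, suppose $b$ is not simple. Since $\la\bv,b\ra=2$, some $a\in\Pi$ has $\la\bv,a\ra>0$. Then $b'=s_ab$ is positive of smaller height, and $s_b=s_as_{b'}s_a$, so induction applies.

\tpoint{Metaplectic coroots}
Fix a $W$-invariant quadratic form $\Q:\Lv\to\Z$, and put
\[
n_b=\frac{n}{\gcd(n,\Q(\bv))},\qquad \tbv=n_b\bv,\qquad y_b=e^{-\tbv},\qquad \cc(b)=\frac{1-vy_b}{1-y_b}.
\]
The $\tbv$ are the real coroots of the metaplectic root system, whose Weyl group is again $W$. We have $\sigma(y_b)=y_{\sigma b}$ and $y_{-b}=y_b^{-1}$, and so
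\begin{equation}\label{c}
\cc(b)-1=\frac{(1-v)y_b}{1-y_b},\qquad \cc(-b)=\frac{v-y_b}{1-y_b},\qquad \cc(b)+\cc(-b)=1+v.
\end{equation}

\subsection{Series}

\tpoint{Completions}\label{series}
Let $\cA\subset\widehat{\cA}$ be the rings of power series in the $e^{-\av}$ $(a\in\Pi)$ over $\cC_+$ and $\widehat{\cC}_+$ respectively. Let $\fn\subset\cA$ be the ideal generated by the $e^{-\av}$, and let $\fv=\fn+v\cA$. For $f\in\cA$ put $\ord f=\sup\{N\mid f\in\fn^N\}$.

Call a family in $\cA$ \emph{summable} if, for each $N$, all but finitely many of its members lie in $\fv^N$. If each $e^{-\av}$ is given degree $2$, such a family has only finitely many members with a term of any given degree. So it has a sum in $\widehat{\cA}$, which may be computed with any grouping of the terms. Call the family \emph{locally finite} if the same condition holds with $\fn$ in place of $\fv$. Then each $e^{\mu}$ occurs in finitely many members, the sum lies in $\cA$, and it may be specialized term by term.

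Finally, let $\cE\supset\cA$ be the ring of finite sums of series $e^{\mu}f$, where $\mu\in\Lv$ and $f$ is a power series in the $e^{-\av}$ over $\cC$. For every real root $b$, of either sign, $1-y_b$ and $1-vy_b$ are units of $\cE$. We regard all rational functions below as elements of $\cE$. By \eqref{c},
\begin{equation}\label{c:ideal}
\cc(b)\in1+\fn^{\hgt(b)}\quad\text{and}\quad\cc(-b)\in\fv\qquad\text{for }b>0.
\end{equation}

\tpoint{The correction factor}
For $\sigma\in W$ let
\[
\tD^{\sigma}=\prod_{\beta}\left(\frac{1-ve^{-\sigma\beta}}{1-e^{-\sigma\beta}}\right)^{\mult(\beta)},\qquad \tD=\tD^{1}\in1+\fn,
\]
where $\beta$ runs over the positive metaplectic coroots, real and imaginary. The positive imaginary coroots are permuted by $W$, and their multiplicities are preserved. Hence
\begin{equation}\label{delta}
\tD^{\sigma}=\tD\prod_{b\in R(\sigma)}\frac{\cc(-b)}{\cc(b)}\ \in\ \fv^{\ell(\sigma)}.
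\end{equation}
Thus $\sum_{\sigma}\tD^{\sigma}$ exists. Its term of degree zero is $1$, so it is a unit of $\widehat{\cA}$. Equation \eqref{m:def} therefore defines an element $\m\in\widehat{\cA}$, with coefficients in $\Z[[v]]$.\footnote{This is the correction factor of the metaplectic root system, written $\widetilde{\m}$ in \cite[\S3.3]{PP}.}

\section{Combinatorics of the Double Sum}\label{s:comb}

\subsection{Arrays indexed by the Weyl group}

\tpoint{Statement}\label{double}
The following result contains all that we need about infinite symmetrizers.

\begin{nthm}
Let $F:W\times W\to\cE$. Suppose that $F(\sigma,1)\in\fn^{\ell(\sigma)}$ for all $\sigma$, and that
\begin{equation}\label{four}
F(\sigma,w)+F(\sigma,s_aw)=\cc(\sigma a)\,\big(F(\sigma,w)+F(\sigma s_a,w)\big)
\end{equation}
for all $\sigma,w\in W$ and $a\in\Pi$ with $\ell(s_aw)>\ell(w)$. Then $(F(1,w))_{w\in W}$ is a locally finite family in $\cA$, and
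\[
\sum_{w\in W}F(1,w)=\m\,\tD\sum_{\sigma\in W}F(\sigma,1).
\]
\end{nthm}

\tpoint{Convergence}\label{bounds}
We first bound the entries.

\begin{nlem}
For all $\sigma,w\in W$ we have $F(\sigma,w)\in\fv^{\ell(\sigma)}$ and $2\ord F(\sigma,w)\ge\ell(\sigma w)$.
\end{nlem}

\begin{proof}
We use induction on $\ell(w)$, for all $\sigma$ at once. The case $w=1$ holds by hypothesis. Let $s=s_a$ satisfy $\ell(sw)>\ell(w)$, and put $b=\sigma a$. Then $\sigma sw=s_b\sigma w$, and \eqref{four} reads
\[
F(\sigma,sw)=(\cc(b)-1)\,F(\sigma,w)+\cc(b)\,F(\sigma s,w).
\]
By \eqref{c:ideal}, $\cc(b)\in\cA$. We check both bounds for each of the two terms.

The first term lies in $\fv^{\ell(\sigma)}$ by induction. So does the second: if $b>0$ then $\ell(\sigma s)=\ell(\sigma)+1$, while if $b<0$ then $\ell(\sigma s)=\ell(\sigma)-1$ and $\cc(b)\in\fv$.

Twice the order of the second term is at least $\ell(\sigma sw)$ by induction. For the first term there are two cases. If $b>0$, then by \eqref{c:ideal} and W4 twice its order is at least
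\[
2\hgt(b)+\ell(\sigma w)\ \ge\ \ell(s_b)+\ell(\sigma w)\ \ge\ \ell(s_b\sigma w).
\]
If $b<0$, then $(\sigma w)^{-1}$ sends the positive root $-b$ to $-w^{-1}a$, which is negative. So $\ell(\sigma w)>\ell(s_b\sigma w)$ by W1, and the bound for $F(\sigma,w)$ already suffices.
\end{proof}

\tpoint{Proof of Theorem \ref{double}}
Taking $\sigma=1$ in the lemma gives the local finiteness. If $F(\sigma,w)\notin\fv^N$, then $\ell(\sigma)<N$ and $\ell(\sigma w)<2N$, which leaves finitely many pairs $(\sigma,w)$. So the whole array is summable. Put
\[
Z_w=\sum_{\sigma}F(\sigma,w),\qquad P_{\sigma}=\sum_{w}F(\sigma,w).
\]

Fix $w$ and $s=s_a$ with $\ell(sw)>\ell(w)$. Add the relations \eqref{four} for $\sigma$ and for $\sigma s$, and sum over the cosets $\{\sigma,\sigma s\}$. Since $\cc(\sigma a)+\cc(-\sigma a)=1+v$, we get $Z_w+Z_{sw}=(1+v)Z_w$. Therefore $Z_w=v^{\ell(w)}Z_1$ for all $w$.

Next fix $\sigma$ and $s=s_a$ with $b=\sigma a>0$. Sum the relations \eqref{four} for $\sigma$, and separately those for $\sigma s$, over all $w$ with $\ell(sw)>\ell(w)$. This gives
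\[
P_{\sigma}=\cc(b)E,\qquad P_{\sigma s}=\cc(-b)E,\qquad\text{where }E=\sum_{\ell(sw)>\ell(w)}\big(F(\sigma,w)+F(\sigma s,w)\big).
\]
As $\cc(b)$ is a unit of $\cA$, W2 and \eqref{delta} show that $P_{\sigma}=(\tD^{\sigma}/\tD)P_1$ for all $\sigma$.

The equality $\sum_{\sigma}P_{\sigma}=\sum_wZ_w$ now reads
\[
\tD^{-1}P_1\sum_{\sigma}\tD^{\sigma}=Z_1\sum_wv^{\ell(w)}.
\]
By \eqref{m:def}, this says $P_1=\m\tD Z_1$. \qed

\subsection{Application to metaplectic symmetrizers}

\tpoint{The Chinta-Gunnells action}
Let $\cL\subset\cE$ be the subring generated by $v$ and all the $y_b$, $(1-y_b)^{-1}$ and $(1-vy_b)^{-1}$. The group $W$ acts on $\cL$ by $\sigma(y_b)=y_{\sigma b}$. Let $\cM$ be the subring generated by $\cL$ and $\cC[\Lv]$. For $a\in\Pi$ and $\mu\in\Lv$ we abbreviate
\[
l=\la\mu,a\ra,\qquad d=\lfloor l/n_a\rfloor+1,
\]
and we let $\bar l\in\{0,\dots,n_a-1\}$ be the residue of $l$ modulo $n_a$. The action $\star$ of \cite[Theorem 3.2]{CG} and \cite{LZ}, normalized as in \cite[\S3.3.2]{PP}, is the $\cC$-linear action of $W$ on $\cM$ such that $\sigma\star(hf)=\sigma(h)\,(\sigma\star f)$ for $h\in\cL$ and
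\[
s_a\star e^{\mu}=\frac{e^{s_a\mu}}{1-vy_a}\Big[(1-v)\,e^{\bar l\av}-v\gf_{(l+1)\Q(\av)}\,e^{\tav-\av}(1-y_a)\Big].
\]
Define $S_{\sigma}f=(-1)^{\ell(\sigma)}\big(\prod_{b\in R(\sigma)}y_b\big)\,\sigma\star f$, and write $S_a=S_{s_a}$. We have $S_a^2=y_ay_{-a}=1$, and $S_{\sigma s_a}=S_{\sigma}S_a$ when $\sigma a>0$ by W2. So $\sigma\mapsto S_{\sigma}$ is again an action of $W$, with $S_{\sigma}h=\sigma(h)S_{\sigma}$ for $h\in\cL$. Explicitly,
\begin{equation}\label{S}
S_ae^{\mu}=\frac{e^{\mu}}{1-vy_a}\Big[v\gf_{(l+1)\Q(\av)}\,e^{-(l+1)\av}(1-y_a)-(1-v)\,y_a^{\,d}\Big].
\end{equation}

\tpoint{Supports}\label{support}
The next lemma supplies the initial condition in Theorem \ref{double}.

\begin{nlem}
For all $\sigma\in W$ and $\mu\in\Lv$ we have $S_{\sigma}e^{\mu}\in e^{\sigma\mu}\,\fn^{\ell(\sigma)}$.
\end{nlem}

\begin{proof}
This is clear for $\sigma=1$. Assume it for $\sigma$, and suppose $b=\sigma a>0$. Since $n_ad\ge l+1$, formula \eqref{S} shows that $(1-vy_a)S_ae^{\mu}$ is a finite $\cC_+$-linear combination of the $e^{s_a\mu-k\av}$ with $k\ge1$. Applying $S_{\sigma}$ gives
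\[
(1-vy_b)\,S_{\sigma s_a}e^{\mu}\ \in\ \sum_{k\ge1}e^{\sigma s_a\mu-k\bv}\,\fn^{\ell(\sigma)}\ \subset\ e^{\sigma s_a\mu}\,\fn^{\ell(\sigma)+1},
\]
and $1-vy_b$ is a unit of $\cA$.
\end{proof}

\tpoint{Demazure-Lusztig operators}\label{DL}
Define $T_a$ on $\cM$ by
\begin{equation}\label{T}
1+T_a=\cc(a)(1+S_a).
\end{equation}
From \eqref{S} we get
\begin{equation}\label{T:exp}
(1+T_a)e^{\mu}=e^{\mu}\Big[v+(1-v)\frac{1-y_a^{\,d}}{1-y_a}+v\gf_{(l+1)\Q(\av)}\,e^{-(l+1)\av}\Big].
\end{equation}
So $T_ae^{\mu}$ is a finite sum of terms with exponents in $\mu+\Z\av$. By \eqref{c} we have $(1+T_a)^2=(1+v)(1+T_a)$, that is,
\begin{equation}\label{quad}
T_a(T_a+1-v)=v.
\end{equation}

By Lusztig \cite{Lus}, the elements
\[
(1+s_a)\,\cc(a)-1=\frac{v-1}{1-e^{\tav}}+\frac{1-ve^{\tav}}{1-e^{\tav}}\,s_a\qquad(a\in\Pi)
\]
of the twisted group ring $\cL\rtimes W$ satisfy the braid relations. (Each relation involves only a finite root system of rank two.) Applying the anti-automorphism $h\sigma\mapsto\sigma^{-1}h$, we see that the elements $\cc(a)(1+s_a)-1$ satisfy them too. The ring $\cL\rtimes W$ acts on $\cM$ by $h\sigma\mapsto hS_{\sigma}$, so the same holds for the $T_a$. Hence the product $T_w$ of the $T_a$ along a reduced word for $w$ depends only on $w$.

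\tpoint{The algebraic form of the formula}\label{alg}
We can now apply Theorem \ref{double}.

\begin{ncor}
The coefficients of $\m$ lie in $\Z[v]$. For dominant $\lambda\in\Lv$ we have
\begin{equation}\label{alg:eq}
\sum_{w\in W}T_we^{\lambda}=\m\,\tD\sum_{\sigma\in W}S_{\sigma}e^{\lambda}
\end{equation}
in $e^{\lambda}\cA$, and each $e^{\mu}$ occurs in only finitely many terms of either sum.
\end{ncor}

\begin{proof}
Put $F(\sigma,w)=e^{-\lambda}S_{\sigma}T_we^{\lambda}$. Lemma \ref{support} and W3 give $F(\sigma,1)\in\fn^{\ell(\sigma)}$. By \eqref{T},
\[
S_{\sigma}(1+T_a)=\cc(\sigma a)(S_{\sigma}+S_{\sigma s_a}),
\]
and applying this to $T_we^{\lambda}$ gives \eqref{four}. Theorem \ref{double} yields \eqref{alg:eq} in $e^{\lambda}\widehat{\cA}$, together with the finiteness assertion. Now $\sum_wF(1,w)$ lies in $\cA$, while $\tD$ and $\sum_{\sigma}F(\sigma,1)$ lie in $1+\fn$. Hence $\m\in\cA$ (we may take $\lambda=0$ for this). Each coefficient of $\m$ is therefore an element of $\Z[[v]]$ with finitely many homogeneous components, that is, a polynomial.
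\end{proof}

\begin{nrem}
The operator identity follows in the same way, although we do not need it. Regard $T_w$ as an element of $\cL\rtimes W$ and fix $\tau\in W$. Let $F(\sigma,w)$ be the coefficient of $\tau$ in $\sigma T_w$, multiplied by a fixed monomial in $\fn^{\ell(\tau)}$. Theorem \ref{double} shows that the coefficient of $\tau$ in $\sum_wT_w$ is a locally finite sum, equal to $\m\tD$.
\end{nrem}

\section{Whittaker Functions on the Cover}

\subsection{The group and its cover}

\tpoint{The linear group}\label{linear}
Let $G$ be the group of $\K$-points of the Tits functor of our root datum. It has a torus $H$, root groups $U_b=x_b(\K)$, and subgroups $U$ and $U^-$ generated by the positive and the negative root groups. Put $B=HU$, so that $B\cap U^-=1$. Let $K$ be generated by the $x_b(\cO)$ and the group $H_{\cO}$ of integral points of $H$. Put $\dot s_a=x_a(-1)x_{-a}(1)x_a(-1)$, and let $\dot w\in K$ be the product of these along a reduced word for $w$. We use the following facts.
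\begin{enumerate}[{G}1.]
\item (Iwasawa decomposition) $G=\bigsqcup_{\mu\in\Lv}K\pi^{\mu}U$.
\item (Iwahori subgroup) There is a subgroup $I^-\subset K$ containing $K\cap U^-$, $H_{\cO}$ and all $x_b(\pi\cO)$, such that $I^-\subset(K\cap U^-)B$ and $G=\bigsqcup_{w\in W}I^-\dot wB$.
\item (Levi decomposition) For $a\in\Pi$, let $U^a$ be generated by the $U_a$-conjugates of the $U_b$ with $b>0$, $b\neq a$. Then $U=U^aU_a$, and $U^a$ is normalized by $H$, $U_a$ and $U_{-a}$.
\item (Finiteness) For all $\lambda,\mu\in\Lv$, the set $K\backslash(K\pi^{\lambda}U^-\cap K\pi^{\mu}U)$ is finite.
\end{enumerate}
For G1 and G2 see \cite[\S3]{GR} and \cite[\S\S4--5]{Rou}, and for G3 see \cite[Ch.~6]{Rem}. Statement G4 is \cite[Theorem 5.6]{H1}.\footnote{In \cite{GR,Rou,H1}, the groups $K$ and $I^-$ appear as the fixators of the origin of the masure and of the negative fundamental local chamber. For the identification of the first fixator with $K$, see \cite{H2}. This identification is already needed in \cite{PP} to define $\W$.}

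\tpoint{The cover}\label{cover}
The cover attached to $(\Q,n)$ in \cite{PP}, following Matsumoto \cite{Mat}, is a central extension $\tG$ of $G$ by $\bmu_n$. It comes with the following structure.
\begin{enumerate}[{C}1.]
\item There are splittings over $K$, $U$ and $U^-$, which agree on $K\cap U$ and on $K\cap U^-$. Through them we regard these groups, and the elements $x_b(t)$ and $\dot w$, as lying in $\tG$.
\item For $a\in\Pi$ and $t\in\K^*$ there is a lift $\h_a(t)$ of $t^{\av}$, lying in $K$ if $t\in\cO^*$. These lifts satisfy
\begin{equation}\label{rank1}
\h_a(t)\h_a(t')=(t,t')^{\Q(\av)}\,\h_a(tt'),\qquad x_{-a}(t)=x_a(t^{-1})\,\dot s_a\,\h_a(t)\,x_a(t^{-1}).
\end{equation}
\item The map $\mu\mapsto\pi^{\mu}$ is lifted to a homomorphism $\Lv\to\tG$, with $\pi^{k\av}=\h_a(\pi^k)$.
\end{enumerate}
The additive group $\K$ is $n$-divisible. So a subgroup of $G$ generated by conjugates of root groups has at most one splitting. It follows that the rules for conjugating root groups by $H$, and $U^a$ by $U_{-a}$, remain valid in $\tG$.

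\subsection{The Whittaker function and its Iwahori components}

\tpoint{Definition}
By G1 and C1 we may define $\Phi:\tG\to\C[\Lv]$ by
\[
\Phi(\zeta k\pi^{\mu}u)=\zeta^{-1}q^{\la\mu,\rho\ra}e^{\mu}\qquad(\zeta\in\bmu_n,\ k\in K,\ u\in U).
\]
We call $\mu$ the \emph{exponent} of this element and of its coset in $K\backslash\tG$. Let $\psi$ also denote the character of $U^-$ that sends $x_{-a}(t)$ to $\psi(t)$ for $a\in\Pi$ and is trivial on the other root groups. Fix a dominant $\lambda\in\Lv$, and let $X=K\backslash K\pi^{\lambda}U^-$. By C1, this set is the same whether formed in $\tG$ or in $G$. The Whittaker function is
\begin{equation}\label{W:def}
\W(\pi^{\lambda})=q^{-2\la\lambda,\rho\ra}\sum_{K\pi^{\lambda}u\,\in X}\psi(u)\,\Phi(\pi^{\lambda}u)\qquad(u\in U^-).
\end{equation}
The summand depends only on the point of $X$ because $\lambda$ is dominant. The coefficient of each $e^{\mu}$ is a finite sum by G4.\footnote{This coefficient is $q^{\la\mu-2\lambda,\rho\ra}$ times the average $\mathrm{Av}_{\mu}$ of the spherical vector in \cite[\S6.2.8]{PP}. We have written out the monomials and normalizing powers of $q$, which are suppressed in the displayed definition there; cf.\ \cite{Pat}.}

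\tpoint{Iwahori components}
Say that the point $K\pi^{\lambda}u\in X$ has \emph{type} $w$ if the image of $\pi^{\lambda}u$ in $G$ lies in $I^-\dot w^{-1}B$. Another choice of $u\in U^-$ multiplies $\pi^{\lambda}u$ on the left by an element of $K\cap U^-\subset I^-$. So by G2 each point has exactly one type. Put
\begin{equation}\label{f}
f_w=q^{-\la\lambda,\rho\ra}\sum_{K\pi^{\lambda}u\text{ of type }w}\psi(u)\,\Phi(\pi^{\lambda}u),
\qquad\text{so that}\qquad
\W(\pi^{\lambda})=q^{-\la\lambda,\rho\ra}\sum_{w\in W}f_w.
\end{equation}
For the rest of this subsection, $v$, $\gf_k$ and $T_w$ are $p$-adically specialized.

\tpoint{One orbit}\label{orbit}
Let $s=s_a$, and let $w\in W$ satisfy $\ell(sw)>\ell(w)$. The group $U_{-a}$ acts on $X$ from the right.

\begin{nlem}
Consider a $U_{-a}$-orbit that contains a point of type $w$ or $sw$. There is a $\mu\in\Lv$ with the following properties.
\begin{enumerate}[(1)]
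\item The orbit contains a point of type $w$ and exponent $\mu$, and all its points have exponents $\mu-k\av$ with $k\ge0$.
\item Its contributions $f'$ to $f_w$ and $f''$ to $f_{sw}$ lie in $\C[\Lv]$, and $f''=T_af'$. Both vanish if $\la\mu,a\ra<-1$.
\end{enumerate}
\end{nlem}

\begin{proof}
Multiplying the decomposition in G2 on the right by $\dot s^{-1}$ and using G3, we get $G=\bigcup_{z\in W}I^-\dot zHU^aU_{-a}$. So the orbit contains a point $K\pi^{\lambda}u$ with $\pi^{\lambda}u\in\zeta I^-\dot z\,\pi^{\mu}U^a$, for some $\zeta\in\bmu_n$, $z\in W$ and $\mu\in\Lv$. Put $l=\la\mu,a\ra$. The orbit consists of the points $p(t)=K\pi^{\lambda}u\,x_{-a}(\pi^lt)$ for $t\in\K$, and
\begin{equation}\label{point}
\pi^{\lambda}u\,x_{-a}(\pi^lt)\ \in\ \zeta I^-\,\dot z\,x_{-a}(t)\,\pi^{\mu}\,U.
\end{equation}

\emph{Types.} If $x_{-za}(t)\in I^-$, then $p(t)$ has type $z^{-1}$. If $x_{za}(t^{-1})\in I^-$, then $p(t)$ has type $sz^{-1}$, by \eqref{rank1}. By G2 one of the two conditions always holds. Hence $z$ is $w^{-1}$ or $w^{-1}s$. Since $w^{-1}a>0$, the two cases are as follows.
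\begin{enumerate}[(A)]
\item If $z=w^{-1}$, then $p(t)$ has type $w$ for $t\in\cO$ and type $sw$ for $t\notin\cO$.
\item If $z=w^{-1}s$, then $p(t)$ has type $sw$ for $t\in\pi\cO$ and type $w$ for $t\notin\pi\cO$.
\end{enumerate}

\emph{Summands.} Let $t=r\pi^{-k}$ with $r\in\cO^*$ and $k\ge0$. Then \eqref{rank1} gives
\[
x_{-a}(t)\in(r,\pi)^{k\Q(\av)}K\pi^{-k\av}U.
\]
By \eqref{point}, the summand in \eqref{f} at $p(t)$ is therefore a constant, independent of $t$, times
\[
\phi(t)=\begin{cases}
\psi(\pi^lt)\,e^{\mu}&\text{if }t\in\cO,\\
\psi(\pi^lt)\,(r,\pi)^{-k\Q(\av)}\,q^{-k}\,e^{\mu-k\av}&\text{if }t=r\pi^{-k},\ k\ge0.
\end{cases}
\]
This proves (1), the required point being $p(1)$.

\emph{Summation.} The orbit is in bijection with $\K/\Gamma$, where $\Gamma=\{t\mid p(t)=p(0)\}$. The point $p(t)$ has exponent $\mu$ exactly when $t\in\cO$. So $\Gamma\subset\cO$, and $[\cO:\Gamma]$ is finite by G4. Restrict $\phi$ to the points of one type and take the coefficient of one monomial. The resulting function of $t$ has bounded support. It is invariant under $\Gamma$, and under $\pi^N\cO$ for large $N$. Its sum over $\K/\Gamma$ is therefore $[\cO:\Gamma]$ times its integral over $\K$. So, up to a common scalar, $f'$ and $f''$ are the integrals of $\phi$ over the sets in (A) or (B).

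The integral of $\phi$ over $\pi\cO$ is $ve^{\mu}$ if $l\ge-1$, and is $0$ otherwise. For $k\ge0$, its integral over $\pi^{-k}\cO^*$ is $e^{\mu-k\av}$ times
\[
\int_{\cO^*}(r,\pi)^{-k\Q(\av)}\,\psi(\pi^{l-k}r)\,dr=
\begin{cases}
1-v&\text{if }k\le l\text{ and }n_a\mid k,\\
v\,\g_{(l+1)\Q(\av)}&\text{if }k=l+1,\\
0&\text{otherwise.}
\end{cases}
\]
If $l<-1$, all these integrals vanish. If $l\ge-1$, they add up to $(1+T_a)e^{\mu}$ by \eqref{T:exp}. Thus $(f',f'')$ is a scalar multiple of
\[
\begin{array}{ll}
\big(e^{\mu},\ T_ae^{\mu}\big)&\text{in case (A) with }l\ge0,\\[2pt]
(0,\ 0)&\text{in case (A) with }l=-1,\\[2pt]
\big((T_a+1-v)e^{\mu},\ ve^{\mu}\big)&\text{in case (B) with }l\ge-1.
\end{array}
\]
In each case $f''=T_af'$, the last by \eqref{quad}.
\end{proof}

\tpoint{The recursion}\label{recursion}
It remains to add up the orbits.

\begin{nprop}
For every $w\in W$ we have $f_w=T_we^{\lambda}$, and every point of type $w$ has exponent $\le\lambda$.
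\end{nprop}

\begin{proof}
Suppose $K\pi^{\lambda}u$ has type $1$. By G2, the element $\pi^{\lambda}u\pi^{-\lambda}$ lies in $(K\cap U^-)B\cap U^-=K\cap U^-$. So $K\pi^{\lambda}$ is the only point of type $1$, and $f_1=e^{\lambda}$.

Assume the proposition for $w$, and let $s=s_a$ satisfy $\ell(sw)>\ell(w)$. By part (1) of Lemma \ref{orbit}, each orbit considered there has $\mu\le\lambda$, so all points of type $sw$ have exponent $\le\lambda$. Now fix a coset of $\Z\av$ in $\Lv$. It contains finitely many $\mu$ with $\mu\le\lambda$ and $\la\mu,a\ra\ge-1$, and by G4 each of these belongs to finitely many orbits. So only finitely many orbits make a non-zero contribution to the parts of $f_w$ and $f_{sw}$ supported in this coset. Since $T_a$ preserves cosets, adding the identities $f''=T_af'$ gives $f_{sw}=T_af_w=T_{sw}e^{\lambda}$.
\end{proof}

\subsection{The formula}

\tpoint{Conclusion}
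We now combine the two parts of the argument.

\begin{nthm}[Patnaik-Pusk\'as]
Let $\lambda\in\Lv$ be dominant. The series
\[
v^{\la\lambda,\rho\ra}\,\m\,\tD\sum_{w\in W}(-1)^{\ell(w)}\Big(\prod_{b\in R(w)}e^{-\tbv}\Big)\,w\star e^{\lambda}
\]
has coefficients in $\cC$, and its $p$-adic specialization is $\W(\pi^{\lambda})$.
\end{nthm}

\begin{proof}
By Corollary \ref{alg} the series equals $v^{\la\lambda,\rho\ra}\sum_wT_we^{\lambda}$, and each $e^{\mu}$ occurs in finitely many terms of this sum. So its coefficients lie in $\cC$, and it can be specialized term by term. By Proposition \ref{recursion} the result is $q^{-\la\lambda,\rho\ra}\sum_wf_w$, which is $\W(\pi^{\lambda})$ by \eqref{f}.
\end{proof}

\end{document}
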